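# Sharp representation stability for the cohomology of $\mathcal M_{g,n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $g\ge2$ we prove that $H^i(\mathcal M_{g,n};\mathbb Q)$ is monotone and uniformly representation stable for $n\ge\max\{i,\,3i-2g+1\}$. The best previous general range was $n\ge 6i$. We determine the exact onset of stability, and the exact degree of polynomial growth of the Betti numbers, for all $i>2g$, all odd $i>g$ and all even $i\le g$. For $i>2g$ we also compute the leading coefficient.

## 1. Introduction

All (co)homology is rational. Write $[\nu]$ for the irreducible representation of a symmetric group indexed by the partition $\nu$, and put $V(\lambda)_n=[n-|\lambda|,\lambda_1,\lambda_2,\dots]$. The multiplicity of $V(\lambda)_n$ is taken to be $0$ when $n<|\lambda|+\lambda_1$.

A sequence of $S_n$-representations with equivariant maps $\phi_n:A_n\to A_{n+1}$ is *uniformly representation stable for $n\ge N$* [CF] if, for these $n$:

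- $\phi_n$ is injective;
- its image generates $A_{n+1}$ under $S_{n+1}$;
- the multiplicity of each $V(\lambda)_n$ is independent of $n$.

It is *monotone* [Ch] if the $S_{n+1}$-span of the image of any copy of $V(\lambda)_n^{\oplus k}$ contains $V(\lambda)_{n+1}^{\oplus k}$.

For $g\ge2$, let $N_g(i)$ be the least such $N$ for the sequence $H^i(\mathcal M_{g,n})=H^i(\mathrm{PMod}_g^n)$.

### Previous results

Jiménez Rolland [J1] proved monotonicity and stability for
$$n\ge\min\{4i+2(4g-6)(4g-5),\ 2i^2+6i\}.$$
In [J2] she improved the stable range to $6i$, and to $4i$ for surfaces with boundary. She also showed that the Betti numbers are eventually polynomial in $n$ of degree at most $2i$, and left sharpness open. To my knowledge these are the best general rational bounds. Integral FI-module bounds appear in [J3] and [An], the latter giving generation in degree at most $4i$ and presentation in degree at most $4i+1$.

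In Harer's stable range, roughly $i\le 2g/3$, the representations are known explicitly [Lo, BT]. There are also sharp results for configuration spaces in genus at most one. Hersh and Reiner [HR] found the sharp range $3i+1$ for the plane, and Pagaria [Pa] found the growth degree $2i-2$ for the torus.

### New results

Fix $g\ge 2$ and put
$$w(i)=\max\Big\{\Big\lfloor \frac i2\Big\rfloor,\ \Big\lfloor\frac{3i-2g+1}2\Big\rfloor,\ 2i-2g\Big\},\qquad s(i)=\min\{w(i),\,i+1\}.$$

**Theorem A.** For every $i\ge0$, the sequence $H^i(\mathcal M_{g,n})$ is monotone and uniformly representation stable for $n\ge w(i)+s(i)$, and in particular for
$$n\ \ge\ \max\{i,\ 3i-2g+1\}.$$
In this range its dimension is a polynomial in $n$ of degree at most $w(i)$. The multiplicity of $V(\lambda)_n$ is constant for $n\ge|\lambda|+s(i)$.

**Theorem B.** In the following degrees, the onset of stability and the degree of the Betti polynomial are exactly as shown.

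| Degrees | $N_g(i)$ | Polynomial degree |
|---|---|---|
| $i$ even, $2\le i\le g$ | $i$ | $i/2$ |
| $i$ odd, $g<i<2g$ | $3i-2g+1$ | $(3i-2g+1)/2$ |
| all $i>2g$ | $3i-2g+1$ | $2i-2g$ |

For $i>2g$, the only $V(\lambda)_n$ with $|\lambda|=2i-2g$ that occurs for large $n$ has $\lambda=(i+1,1^{i-2g-1})$, and it occurs once. Hence
$$\dim H^i(\mathcal M_{g,n})=\frac{n^{2i-2g}}{(2i-2g)\; i!\;(i-2g-1)!}+O(n^{2i-2g-1}).$$

Both theorems also hold for the pure mapping class groups of a genus $g$ surface with one boundary component. I do not determine $N_g(i)$ exactly for odd $i\le g$, or for even $i$ with $g<i\le2g$.

The proof has two main inputs. Section 3 derives a vanishing theorem for Totaro's complex from Kostant's theorem. The use of Kostant's theorem in this setting goes back to Getzler [Ge]; see also [Sa]. Section 4 proves a twisted stability range by the $E_2$-cell method of Galatius, Kupers and Randal-Williams [GKR2]. Section 5 combines the two for surfaces with boundary, and Section 6 passes to closed surfaces.

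## 2. Formal preliminaries

Call a map of graded vector spaces *$i$-connected* if it is bijective in degrees $\le i$ and injective in degree $i+1$.

**Lemma 2.1.** Consider a map of cohomological spectral sequences that converge with finite filtrations. If it is $i$-connected in total degree on one page, then it is $i$-connected on all later pages and on the abutments.

*Proof.* A diagram chase shows that an $i$-connected map of cochain complexes is $i$-connected on cohomology. The five lemma passes from $E_\infty$ to the abutment. ∎

An FI-module is a functor from finite sets and injections to vector spaces [CEF]. It has *weight $\le w$* if all its constituents $V(\lambda)_n$ have $|\lambda|\le w$.

We use Schur–Weyl duality as in [SS]. Let $U$ have basis $e_1,e_2,\dots$. An FI-module $A$ gives the $GL(U)$-equivariant $\operatorname{Sym}U$-module
$$A(U)=\bigoplus_n(A_n\otimes U^{\otimes n})_{S_n}.$$
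Let $A\langle r\rangle$ be the part of degree $r$ in $e_1$. This is an exact functor of $A$.

**Lemma 2.2.** Suppose that multiplication $e_1:A\langle r\rangle\to A\langle r+1\rangle$ is bijective for $r\ge s$. Then the multiplicity of $V(\lambda)_n$ is constant for $n\ge|\lambda|+s$. If $A$ also has weight $\le w$, then it is monotone and uniformly representation stable for $n\ge w+s$.

*Proof.* The raising operators commute with multiplication by $e_1$ and do not decrease $r$. So for $r\ge s$, multiplication by $e_1$ identifies the highest weight vectors of weight $(r,\lambda)$ with those of weight $(r+1,\lambda)$. These form the multiplicity spaces of $V(\lambda)_n$ and $V(\lambda)_{n+1}$, where $n=r+|\lambda|$.

For a subrepresentation $A'\subset A_n$, the $S_{n+1}$-span of $\phi_n(A')$ corresponds to $U\cdot A'(U)$. It therefore contains $e_1v$ for every highest weight vector $v$ of $A'(U)$. This gives monotonicity. Taking $A'=A_n$ gives generation, and taking $A'=\ker\phi_n$ gives injectivity. ∎

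The free FI-module $M(\nu)$ on $[\nu]$ corresponds to $\operatorname{Sym}U\otimes\mathbb S_\nu U$. By Pieri's rule it has weight $|\nu|$. Its only constituent of that weight is $V(\nu)_n$, which occurs once for each $n\ge|\nu|+\nu_1$. The degree in $e_1$ on $\mathbb S_\nu U$ is at most $\nu_1$, so
$$e_1:M(\nu)\langle r\rangle\to M(\nu)\langle r+1\rangle\ \text{ is always injective, and is bijective for } r\ge\nu_1.\tag{1}$$

Let $\overline A(S)$ be the quotient of $A(S)$ by the images of all $A(T)$ with $T\subsetneq S$. An FI♯-module is a functor on finite sets and partial injections. By [CEF, Theorem 4.1.5], an FI♯-module $A$ is the free FI-module on $\overline A$, and $A\mapsto\overline A$ is exact on FI♯-modules.

## 3. A vanishing theorem for Totaro's complex

Let $\Sigma=\Sigma_{g,1}$ be the compact oriented surface of genus $g$ with one boundary component. Put $H=H_g=H^1(\Sigma)$, and let $\Omega\in H\otimes H$ be the class of the diagonal. It is the symplectic tensor. Write $F_S(-)$ for the space of configurations labelled by $S$.

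By Arnold [Ar], $H^*(F_S(\mathbb C))$ is generated by classes $\gamma_{uv}=\gamma_{vu}$ of degree one. Let $L(S)$ be its top part, of degree $|S|-1$. The whole algebra is $\bigoplus_\pi\bigotimes_{B\in\pi}L(B)$, summed over the set partitions $\pi$ of $S$. Totaro's complex [To] is
$$\frac{H^*(\Sigma^S)\otimes H^*(F_S(\mathbb C))}{\big((x_u-x_v)\gamma_{uv}:x\in H\big)}=\bigoplus_\pi\bigotimes_{B\in\pi}\big((\mathbb Q\oplus H)\otimes L(B)\big),\qquad d\gamma_{uv}=\Omega_{uv}.\tag{2}$$

Each block is labelled by $\mathbb Q$ or by $H$. Call it *plain* in the first case. Since $H^2(\Sigma)=0$, the differential vanishes on an $H$-labelled block. It splits a plain block into two $H$-labelled blocks.

Let $D(S)=D_g(S)$ be the direct summand of (2) with no plain singleton blocks. Let $D^{p,q}(S)$ be the part with $p$ blocks labelled by $H$ and $q$ plain blocks. Then
$$d:D^{p,q}\to D^{p+2,q-1},\qquad \deg D^{p,q}(S)=|S|-q,\qquad p+2q\le|S|.\tag{3}$$
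We write $D(m)$ when $S=\{1,\dots,m\}$.

The first lemma is the analogue of the first-row bound in [HR].

**Lemma 3.1.** If $[\nu]$ occurs in $D(m)$ in degree $i$, then $\nu_1\le i+1$.

*Proof.* Let $L_k(U)$ be the Schur–Weyl transform of $L(\{1,\dots,k\})$. The transform of $D$ is the free graded-commutative algebra on the spaces $H\otimes L_k(U)$ in degree $k$, for $k\geq1$, and $L_k(U)$ in degree $k-1$, for $k\ge2$.

The degree in $e_1$ on $L_k(U)$ is at most $k$. For $k\ge3$ it is at most $k-1$, because the $S_k$-invariants of $L(\{1,\dots,k\})$ are the $(k-1)$st rational cohomology of the braid group, which vanishes [Ar].

So the only generator whose degree in $e_1$ exceeds its cohomological degree is $e_1^2\in L_2(U)=\operatorname{Sym}^2U$, and the difference is one. This generator is odd, so it appears at most once in a monomial. ∎

**Proposition 3.2.** Let $q\ge1$.

(a) $H^{p,q}(D(S))=0$ if $p<g$. The same holds if $q\ge2$ and $p<2g$.

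(b) $H^{p,q}(D(S))^{Sp(H)}=0$ if $p<2g$.

(c) $H^{2g,q}(D(2g+2q))^{Sp(H)}\cong[2g+q+1,1^{q-1}]$.

*Proof.* **Step 1: the case $|S|=p+2q$.** These terms form a direct summand $K(S)$ of $D(S)$, in which the plain blocks are pairs and all other blocks are singletons. Take $U$ of finite dimension $k\ge|S|$. The Schur–Weyl transform of $K^{p,q}$ is
$${\textstyle\bigwedge^p}(H\otimes U)\otimes{\textstyle\bigwedge^q}(\operatorname{Sym}^2U).$$
The differential is the derivation induced by $\Omega:\operatorname{Sym}^2U\to\bigwedge^2(H\otimes U)$.

This is the Chevalley–Eilenberg cochain complex of the nilradical $\mathfrak n$ of the parabolic subalgebra of $\mathfrak{sp}_{2k+2g}$ with Levi factor $\mathfrak{gl}_k\times\mathfrak{sp}_{2g}$. The roots of $\mathfrak n$ are $\epsilon_a\pm\delta_l$ and $\epsilon_a+\epsilon_b$ with $a\le b$. The weights of $U$ are $-\epsilon_a$.

By Kostant's theorem [Ko], $H^*(\mathfrak n)$ has one irreducible summand for each signed permutation
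$$(y\mid z)=(y_1>\dots>y_k\mid z_1>\dots>z_g>0)$$
of $\rho=(k+g,\dots,1)$. The summand has highest weight $(y\mid z)-\rho$. Its highest weight vector is the wedge of the dual root vectors of those roots that pair negatively with $(y\mid z)$. Thus
$$p=\#\{(a,l,\pm):y_a\pm z_l<0\},\qquad q=\#\{a\le b:y_a+y_b<0\}.$$

Each negative $y_a$ contributes at least $g$ to $p$. Since $q\ge1$, some $y_a$ is negative, so $p\ge g$. If two are negative, then $p\ge2g$.

Suppose that $q\ge2$ and that only $y_k=-c$ is negative. Then $0<y_a<c$ for some $a$. Every $z_l$ satisfies $z_l<c$ or $z_l>y_a$, which contributes a further $g$ to $p$. This proves (a) for $K$.

A summand is $Sp(H)$-invariant exactly when $z=(g,\dots,1)$. In that case $p$ is $2g$ times the number of negative $y_a$, which proves (b) for $K$. If $p=2g$, the unique negative entry must be $-(g+q)$. The highest weight is then $(0,\dots,0,-1,\dots,-1,-(2g+q+1))$, with $q-1$ entries equal to $-1$. This proves (c).

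**Step 2: embedding $D$ in a sum of copies of $K$.** Put
$$\widehat D(S)=\bigoplus_\pi K(\pi)\otimes\bigotimes_{C\in\pi}L(C),$$
where $K(\pi)$ is $K$ evaluated on the set of blocks of $\pi$, and the differential is that of $K(\pi)$. By Step 1, (a) and (b) hold for $\widehat D$.

Merge each matched pair of blocks into one plain block. Then $\widehat D$ has the same description as $D$, except that on a plain block $B$ the space $L(B)$ is replaced by
$$\widehat L(B)=\bigoplus_{\{C,C'\},\ B=C\sqcup C'}\mathbb Q\gamma_{CC'}\otimes L(C)\otimes L(C').$$
Up to a shift, this is $H^{|B|-2}(F_B(\mathbb C))$.

Let $\partial$ be the derivation of Arnold's algebra with $\partial\gamma_{uv}=1$. It gives a map $\partial:L(B)\to\widehat L(B)$. By the Leibniz rule, the differential of $D$ on a plain block is $\partial$ followed by the differential of $\widehat D$.

The map $\partial$ is injective on $L(B)$. Indeed, for $\alpha\in L(B)$ we have $\gamma_{uv}\alpha=0$, and applying $\partial$ gives $\alpha=\gamma_{uv}\partial\alpha$.

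For any family $J$ of subspaces $J_B\subset\widehat L(B)$, let $D_J\subset\widehat D$ be the subcomplex in which each plain block $B$ carries a vector of $J_B$. We have shown that $D\cong D_J$ for $J_B=\partial L(B)$.

**Step 3: vanishing for every $D_J$.** Fix $q$. We prove (a) for all $J$ and $S$ by induction on $p$, the case $p<0$ being trivial.

Obtain $J'$ from $J$ by enlarging one space $J_B$, with $B\subset S$, to $\widehat L(B)$. A partition contains the block $B$ at most once, so
$$D_{J'}(S)/D_J(S)\cong(\widehat L(B)/J_B)\otimes D_J(S\setminus B),$$
with $q$ shifted by one. This gives an exact sequence
$$(\widehat L(B)/J_B)\otimes H^{p-2,q}(D_J(S\setminus B))\to H^{p,q}(D_J(S))\to H^{p,q}(D_{J'}(S)).$$
The first term vanishes by induction. Enlarging the spaces one at a time therefore embeds $H^{p,q}(D_J(S))$ in $H^{p,q}(\widehat D(S))=0$.

The same argument applied to $Sp(H)$-invariants proves (b). ∎

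## 4. Twisted homological stability

Let $\Gamma_g$ be the mapping class group of $\Sigma_{g,1}$ relative to its boundary.

**Proposition 4.1.** The restriction map
$$H^j(\Gamma_{g+1};H_{g+1}^{\otimes p})\to H^j(\Gamma_g;H_g^{\otimes p})$$
is injective if $3j+p\le2g+1$, and bijective if $3j+p\le2g-1$.

Twisted stability is also treated in [GKR2]. We need these precise constants, so we give a proof. It uses three published facts.

1. The groupoid $\mathsf{MCG}=\coprod_g\Gamma_g$ is braided monoidal. Let $T$ be a cofibrant non-unital $E_2$-algebra in $\mathsf{sSet}^{\mathsf{MCG}}$ with $T(0)=\varnothing$ and $T(g)\simeq *$ for $g>0$. The suspension of its derived $E_1$-indecomposables in genus $g$ is a wedge of $g$-spheres [GKR2, §3]. Write $\mathrm{St}_g$ for the top homology.
2. Consider a non-unital $E_2$-algebra in simplicial vector spaces, graded by $g\ge1$. If its $E_1$-homology vanishes in degrees $d<g-1$, then so does its $E_2$-homology [GKR1, §14].
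3. The rational $E_2$ operad is formal [Ta]. Hence, by [Hi], $E_2$-algebras may be replaced by dg Gerstenhaber algebras, preserving homology products and derived indecomposables.

*Proof.* Let $U$ be a finite-dimensional vector space. The functor $g\mapsto\operatorname{Sym}(H_g^\vee\otimes U)$ on $\mathsf{MCG}$ is strong braided monoidal, because first homology is additive under boundary sum and the braiding interchanges the summands. So the functor
$$X\longmapsto\big(\mathbb Q[X(g)]\otimes_{\Gamma_g}\operatorname{Sym}^p(H_g^\vee\otimes U)\big)_{g,p}$$
is strong braided monoidal and preserves colimits. It takes $T$ to an $E_2$-algebra $\mathbf R$ with
$$H_{g,p,d}(\mathbf R)=H_d\big(\Gamma_g;\operatorname{Sym}^p(H_g^\vee\otimes U)\big),$$
$$H^{E_1}_{g,p,d}(\mathbf R)=H_{d-g+1}\big(\Gamma_g;\mathrm{St}_g\otimes\operatorname{Sym}^p(H_g^\vee\otimes U)\big).$$
By fact 2, $H^{E_2}_{g,p,d}(\mathbf R)=0$ for $d<g-1$.

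Using fact 3, construct by induction on $g$ a minimal quasi-free Gerstenhaber model of $\mathbf R$. Its space of generators is $H^{E_2}(\mathbf R)$. Let $\mathcal A$ be the model with a unit adjoined. As a graded-commutative algebra, $\mathcal A$ is free on the space $\mathcal L$ spanned by the generators and their iterated brackets. The bracket has degree one, so $\mathcal L$ lies in the region $g\ge1$, $d\ge g-1$.

Define the *excess* of the tridegree $(g,p,d)$ to be $3d+p-2g$. On $\mathcal L$ it is positive unless $d=g-1$ and $g+p\le3$. The exceptional tridegrees are as follows.

- In $(1,0,0)$, $\mathcal L$ is spanned by the stabilization class $\sigma$.
- In $(1,1,0)$, $\mathcal L$ is $H_0(\Gamma_1;H_1^\vee\otimes U)=0$.
- In $(2,0,1)$, every element of $\mathcal A$ is a cycle, because $\sigma^2\neq0$ in homology. It is then a boundary, because $H_1(\Gamma_2;\mathbb Q)=0$. By minimality, $\mathcal L$ is spanned here by $\beta=[\sigma,\sigma]$. This element is odd, has excess $-1$, and is a boundary.
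- The tridegrees $(1,2,0)$, $(2,1,1)$ and $(3,0,2)$ have excess $0$.

Since $\sigma$ is a polynomial generator, $\mathcal A/\sigma\mathcal A$ computes the cone of stabilization. All its monomials have excess at least $-1$. The differential lowers excess by $3$, so every element of excess at most $1$ in this quotient is a cycle.

An element of excess at most $0$ in the quotient has the form $f+\beta f'$. Here $f$ is a polynomial in the generators of excess $0$, and $f'$ has excess at most $1$. The term $\beta f'$ is a boundary times a cycle, hence a boundary. So $H(\mathcal A/\sigma\mathcal A)$ vanishes in negative excess. In excess $0$ it is spanned by products of generators of excess $0$.

Each such generator lifts to $H(\mathcal A)$. Indeed, the obstruction lies in tridegree $(0,2,-1)$, $(1,1,0)$ or $(2,0,1)$, where $H(\mathcal A)$ vanishes. The ring map $H(\mathcal A)\to H(\mathcal A/\sigma\mathcal A)$ is therefore onto in excess $0$.

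By the long exact sequence, $\sigma:H_{g,p,d}\to H_{g+1,p,d}$ is onto if $3d+p<2g+2$, and injective if $3(d+1)+p\le2g+2$. Finally, take $U=\mathbb Q^p$, pass to the weight $(1,\dots,1)$ summand of the coefficients, and dualize. ∎

## 5. Surfaces with one boundary component

### 5.1. The spectral sequences

Let $X_S\subset Y_S$ be the bundles over $B\Gamma_g$ with fibres $F_S(\mathring\Sigma)\subset\mathring\Sigma^S$. We take the structure group to fix a collar of the boundary pointwise. Put
$$P_g^*(S)=H^*(X_S)=H^*(\mathrm{PMod}_{g,1}^S).$$

Totaro's computation of the Leray spectral sequence [To, Theorems 1 and 2] is local and invariant under orientation-preserving diffeomorphisms. It therefore applies to the inclusion $X_S\subset Y_S$, and gives
$$E_2(S)=\bigoplus_\pi H^*(Y_\pi)\otimes\bigotimes_{B\in\pi}L(B)\ \Longrightarrow\ P_g^*(S).\tag{4}$$
The summand of $\pi$ lies in row $t=|S|-|\pi|$. The algebra $E_2(S)$ is generated by $H^*(Y_S)$ and the $\gamma_{uv}$, and $d_2\gamma_{uv}$ is the class of the fibrewise diagonal.

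Besides forgetting points, we can push the surface inward along its collar and insert new points at fixed positions near the boundary. As in [CEF, J2], this makes $P_g^*$ and $H^*(Y_\bullet)$ into FI♯-modules.

These operations are maps of pairs $(Y,X)$ over $B\Gamma_g$, so they act on (4). Pullback along an insertion kills $\gamma_{uv}$ if $u$ or $v$ is a new point, and preserves it otherwise. The FI♯ relations therefore hold on $E_2$, and hence on all later pages. Passing to generators gives a spectral sequence
$$\overline E_2(m)\Longrightarrow\overline P_g^*(m).$$

The Serre spectral sequence of $Y_\bullet\to B\Gamma_g$ also consists of FI♯-modules. Its generators on $p$ points form the single row $H^*(\Gamma_g;H^{\otimes p})$, so it degenerates.

Now filter (4) by the Serre filtration. This filtration is multiplicative, and the fibrewise diagonal restricts to $\Omega$ on the fibre. Therefore
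$$\operatorname{gr}\big(\overline E_2(m),d_2\big)=\bigoplus_j\big(H^j(\Gamma_g;D(m)),\,d\big).\tag{5}$$

The complex $D(m)$ consists of algebraic representations of $Sp(H)$, so it splits equivariantly. The cohomology of (5) is thus the sum of the groups
$$\mathcal E_g^{j,p,q}=H^j\big(\Gamma_g;H^{p,q}(D_g(m))\big).$$
By (3), this group has
$$\text{total degree } m-q+j,\qquad\text{row } t=m-p-q\ \ge\ q.\tag{6}$$

We pass from $\mathcal E_g$ to $\overline P_g^*(m)$ through two spectral sequences:

- The Serre filtration gives $\mathcal E_g\Rightarrow\overline E_3(m)$. Its differentials raise $j$ and lower $t$ by one.
- The remaining Leray differentials $d_r$, for $r\ge3$, lower $t$ by at least two.

For $G>g$, the inclusion $\Sigma_{g,1}\subset\Sigma_{G,1}$ induces restriction maps $\varphi$, from genus $G$ to genus $g$, on all of these objects. We always take $G$ large compared with $m$ and the degrees under consideration. In those degrees $P_G^*(S)=H^*(\Gamma_G)[\psi_u:u\in S]$, with $\deg\psi_u=2$ [BT, Lo]. Consequently
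$$\overline P_G^i(m)=0\ \text{ for } i<2m,\qquad \overline P_G^{2m}(m)=\mathbb Q\,\psi_1\cdots\psi_m.\tag{7}$$

### 5.2. Upper bounds

**Proposition 5.1.** If $3i\le2m+2g-2$ and $2i<m+2g$, then $\varphi:\overline P_G^*(m)\to\overline P_g^*(m)$ is $i$-connected.

*Proof.* By Lemma 2.1 it suffices to show that $\mathcal E_G\to\mathcal E_g$ is $i$-connected. We treat each $j$ separately. As a coefficient system, $D^{p,q}(m)$ is a sum of copies of $H^{\otimes p}$ with $p\le m-2q$, compatibly with restriction.

*Case $j\le i-m$.* Here $3j+m\le2g-2$. By Proposition 4.1, $\varphi$ is an isomorphism on the $j$th complex in (5).

*Case $j=i+1-m$.* Here $3j+m\le2g+1$. On the $j$th complex, $\varphi$ is injective for $q=0$ and bijective for $q\ge1$. The term $q=0$ has total degree $i+1$. So $\varphi$ is $i$-connected on this complex, and hence on its cohomology.

*Case $j\ge i+2-m$.* Entries of total degree at most $i+1$ have $q\ge1$. They vanish in genus $G$ by Proposition 3.2(a), since $p\le m<G$.

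Entries of total degree at most $i$ have $q\ge2$ and $q\ge m-i$. If one were nonzero in genus $g$, Proposition 3.2(a) would give
$$m\ge p+2q\ge2g+2(m-i).$$
This contradicts $2i<m+2g$. ∎

**Corollary 5.2.** The FI-module $P_g^i$ is a finite direct sum of modules $M(\nu)$ with $|\nu|\le w(i)$ and $\nu_1\le s(i)$.

*Proof.* If $m>w(i)$, then $i<2m$ and both hypotheses of Proposition 5.1 hold. So $\overline P_g^i(m)=0$ by (7).

By (5), every constituent $[\nu]$ of $\overline P_g^i(m)$ occurs in $D(m)$ in degree at most $i$. Lemma 3.1 gives $\nu_1\le i+1$. Also $\nu_1\le|\nu|\le w(i)$. ∎

### 5.3. Generators attaining the bounds

**Proposition 5.3.** Put $m=w(i)$.

(a) If $i$ is even and $2\le i\le g$, then $m=i/2$ and $\overline P_g^i(m)$ contains $[m]$.

(b) If $i$ is odd and $g<i<2g$, then $m=(3i-2g+1)/2$ and $\overline P_g^i(m)$ contains $[m]$.

(c) If $i>2g$, then $m=2i-2g$ and $\overline P_g^i(m)\cong[i+1,1^{i-2g-1}]$.

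*Proof of (a).* Proposition 5.1 applies with $i-1$ in place of $i$. So $\varphi$ is injective in degree $i$, and $\psi_1\cdots\psi_m$ remains nonzero in genus $g$.

*Proof of (b).* Put $j=(2g+1-i)/2$. Then
$$m+j=i+1,\qquad 3j+m=2g+2,\qquad j<m,\qquad 2j\le g.$$

We first construct a nonzero class $\eta\in H^j(\Gamma_G;\bigwedge^mH_G)$ that restricts to zero in genus $g$. This follows Morita's idea of obtaining relations from vanishing exterior powers [Mo].

Let $I$ be the augmentation ideal of $\mathbb Q[\pi_1\Sigma_{G,1}]$. The standard free generators $x$ define a splitting $\theta:[x]\mapsto x-1$ of
$$0\to(H_G^\vee)^{\otimes2}\to I/I^3\to H_G^\vee\to0.$$
Using the intersection form, the cocycle $f\mapsto f\theta f^{-1}-\theta$ takes values in $(H_G^\vee)^{\otimes3}$; compare [Ka]. Let $\tau$ be its projection to $\bigwedge^3H_G^\vee$. On $\Gamma_g$ it takes values in $\bigwedge^3H_g^\vee$. On the Torelli group it is a nonzero multiple of the Johnson homomorphism [Jo].

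Let $\omega\in\bigwedge^2H_G$ be the intersection form. Contract the cup power $\tau^j\in H^j(\Gamma_G;\bigwedge^{3j}H_G^\vee)$ with $\omega^{g+1}$, and put
$$\eta=\iota_{\tau^j}(\omega^{g+1}).$$
This class restricts to zero in genus $g$, because $\omega^{g+1}$ vanishes on the $2g$-dimensional space $H_g^\vee$.

To see that $\eta\ne0$, choose genus one bounding pair maps $f_1,\dots,f_j$ with disjoint supports, with $f_l$ supported on handles $2l-1$ and $2l$. By [Jo], in a standard symplectic basis $\tau(f_l)$ is a nonzero multiple of $a_{2l-1}\wedge b_{2l-1}\wedge a_{2l}$.

Pull $\eta$ back along the resulting map $\mathbb Z^j\to\Gamma_G$ and evaluate on the fundamental class. The result is
$$\pm j!\,\iota_\xi(\omega^{g+1}),\qquad \xi=\tau(f_1)\wedge\dots\wedge\tau(f_j)\neq0.$$
This is nonzero, because $\xi$ is supported on the first $g+1$ handles, where $\omega^{g+1}$ is a volume form.

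Now take $S_m$-invariants in the Leray spectral sequences $\overline E_r(m)$. Lemma 3.1 shows that only $q=0$ and $q=1$ occur in $D(m)^{S_m}$. A term $H^{j'}(\Gamma;D^{p,q})$ of (5) in total degree $i'$ satisfies
$$3j'+p\ \le\ 3i'-2m+q\ \le\ 2g+3(i'-i).$$
By Proposition 4.1, $\varphi$ is bijective on this term for $i'\le i-1$ and injective for $i'=i$. By Lemma 2.1, $\varphi$ is $(i-1)$-connected on every page.

The invariant part of the bottom row is $H^{*-m}(\Gamma;\bigwedge^mH)$. So $\eta$ is a bottom-row class of total degree $i+1<2m$. By (7) it must be hit by a differential in genus $G$. Thus $\eta=d_r\zeta\ne0$ on some page $r$, with $\zeta$ in total degree $i$ and row $r-1$.

Since $\varphi(\eta)=0$, the element $\varphi(\zeta)$ is a $d_r$-cycle. Its class on page $r+1$ is not in the image of $\varphi$. Otherwise, surjectivity in degree $i-1$ would give $\varphi(\zeta)=\varphi(\zeta'+d_r\zeta'')$ with $d_r\zeta'=0$. Injectivity in degree $i$ would then force $d_r\zeta=0$.

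No later differential leaves row $r-1$. Every later differential entering this position has image contained in the image of $\varphi$, again by surjectivity in degree $i-1$. The nonzero cokernel of $\varphi$ at this position therefore persists to $E_\infty$. Hence $\overline P_g^i(m)^{S_m}\ne0$.

*Proof of (c).* Put $q_0=i-2g\ge1$, so that $m=2g+2q_0$. The image of $\Gamma_g$ is Zariski dense in $Sp(H)$, so the two groups have the same invariants.

Consider a nonzero entry $\mathcal E_g^{j,p,q}$ of total degree at most $i$. By (6), $q\ge q_0+j$. If $q\ge2$, then $p\ge2g$ by Proposition 3.2(a). If $q=1$, then $j=0$, and $p\ge 2g$ by Proposition 3.2(b).

Since $p+2q\le m$, the only possibility is $(j,p,q)=(0,2g,q_0)$. By Proposition 3.2(c), this entry is $[i+1,1^{i-2g-1}]$. It has total degree $i$ and lies in row $q_0$. No differential hits it, since all entries of lower total degree vanish.

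An entry of total degree $i+1$ lies in a row $t\ge q=q_0-1+j$. If $t<q_0$, then $j=0$ and $t=q_0-1$. But every remaining differential lowers $t$, and it either raises $j$ or lowers $t$ by at least two. So no differential leaves our entry either. ∎

## 6. Closed surfaces

Let $\overline\Sigma$ be the closed surface of genus $g$, with base point $*$. Put $\mathcal D=\mathrm{Diff}^+(\overline\Sigma)$, and let $\mathcal D_*$ be the stabilizer of $*$. Besides $P=P_g$, consider the graded FI-modules given by equivariant cohomology:
$$Q(S)=H^*_{\mathcal D_*}\big(F_S(\overline\Sigma\setminus *)\big),\qquad R(S)=H^*_{\mathcal D_*}\big(F_S(\overline\Sigma)\big),\qquad W(S)=H^*_{\mathcal D}\big(F_S(\overline\Sigma)\big).$$
Then $W_n=H^*(\mathcal M_{g,n})$, and $Q_n$ is the restriction of $W_{n+1}$ to $S_n$.

### Proof of Theorem A

Call a graded FI-module $A$ *good* if, for every $i\geq 0$:

- $A^i$ has weight $\le w(i)$;
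- $e_1:A\langle r\rangle\to A\langle r+1\rangle$ is $i$-connected for all $r\ge s(i)$.

Goodness passes to direct summands. By Lemma 2.1 it also passes from a page of a spectral sequence to the abutment. The functions $w$ and $s$ are nondecreasing, and
$$w(i+2)\ge w(i)+1,\qquad s(i+2)\ge s(i)+1.\tag{8}$$

*The module $P$ is good* by Corollary 5.2 and (1).

*The module $Q$ is good.* The derivative at $*$ gives a fibration of the Borel construction defining $Q(S)$ over $BGL_2^+(\mathbb R)$, with fibre equivalent to $X_S$. Its Serre spectral sequence is $P\otimes\mathbb Q[\psi]\Rightarrow Q$, and $P\otimes\mathbb Q[\psi]$ is good.

*The module $R$ is good.* The complement of $F_S(\overline\Sigma\setminus *)$ in $F_S(\overline\Sigma)$ is the disjoint union of the cooriented codimension two submanifolds $\{x_u=*\}$. The Thom isomorphism gives a long exact sequence of FI-modules
$$\cdots\to Z^i\to R^i\to Q^i\to Z^{i+1}\to\cdots,\qquad Z^i(S)=\bigoplus_{u\in S}Q^{i-2}(S\setminus u).$$
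Here $Z^i(U)=U\otimes Q^{i-2}(U)$. By Pieri's rule, tensoring with $U$ raises weight by at most one. Moreover,
$$Z^i\langle r\rangle=Q^{i-2}\langle r-1\rangle\ \oplus\ \langle e_2,e_3,\dots\rangle\otimes Q^{i-2}\langle r\rangle.$$
So $Z$ is good by (8), and $R$ is good by the five lemma.

*The module $W$ is good.* The map $W\to R$ is pullback along a $\overline\Sigma$-bundle. Multiply by the vertical Euler class, integrate over the fibre, and divide by $2-2g$. This gives a retraction that is natural in $S$, so $W$ is a direct summand of $R$.

Lemma 2.2 now gives monotonicity and stability for $n\ge w(i)+s(i)$, together with the range for individual multiplicities. If $i\le2g$, then
$$w(i)+s(i)\le2w(i)\le\max\{i,\,3i-2g+1\}.$$
If $i>2g$, then $w(i)+s(i)=(2i-2g)+(i+1)=3i-2g+1$.

By the hook length formula, for $n\ge|\lambda|+\lambda_1$ the dimension of $V(\lambda)_n$ is a polynomial in $n$ with leading term
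$$\frac{\dim[\lambda]}{|\lambda|!}\,n^{|\lambda|}.\tag{9}$$
This gives the statement about Betti numbers. ∎

### Proof of Theorem B

In each of the three cases, the definition of $w$ gives $w(i)>w(i-1)$. Let $|\lambda|=w(i)$.

The circle bundle of tangent directions at $*$ has the Gysin sequence
$$Q^{i-2}\to Q^i\to P^i\to Q^{i-1}.$$
The outer terms have weight less than $|\lambda|$. So $V(\lambda)_n$ has the same multiplicity in $Q^i_n$ as in $P^i_n$. For large $n$, Corollary 5.2 shows that this is the multiplicity of $[\lambda]$ in $\overline P^i(w(i))$.

The module $W^i$ has weight at most $|\lambda|$. By the branching rule, for large $n$ the multiplicity of $V(\lambda)_n$ in $Q^i_n$ therefore equals that of $V(\lambda)_{n+1}$ in $W^i_{n+1}$. Hence the stable multiplicity of $V(\lambda)_n$ in $H^i(\mathcal M_{g,n})$ is the multiplicity of $[\lambda]$ in $\overline P^i(w(i))$.

By Proposition 5.3 this multiplicity is positive for
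$$\lambda=(i/2),\qquad\lambda=\big((3i-2g+1)/2\big),\qquad\lambda=(i+1,1^{i-2g-1})$$
in the three respective cases. Since $V(\lambda)_n$ cannot occur for $n<|\lambda|+\lambda_1$, we obtain
$$N_g(i)\ge|\lambda|+\lambda_1=w(i)+s(i).$$
This matches the upper bound of Theorem A. By (9), the Betti polynomial has degree exactly $w(i)$.

For $i>2g$, Proposition 5.3(c) shows that the hook is the only constituent of maximal weight and that it has multiplicity one. Its dimension is $\binom{2i-2g-1}{i}$, and (9) gives the stated leading coefficient. ∎

For one boundary component, both theorems follow directly from Corollary 5.2, Proposition 5.3, (1) and Lemma 2.2.
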